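\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,dsfont,a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\bv}{\mathbf v}
\newcommand{\one}{\mathds 1}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
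\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\title[The stability threshold for magnetic localisation]{On the stability threshold for localisation in slowly decaying 2-D magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $H=H_0+W$, where $H_0$ is a two-dimensional Schr\"odinger operator with a magnetic field of size $|\bx|^{-\alpha}$ and $W=\mathcal O(|\bx|^{-p})$. No symmetry is assumed. For $0<\alpha<1/2$ we show that the localisation discovered by Miller and Simon breaks down exactly at $p=\alpha$. If $p>\alpha$, wave packets spread at most like a power of $\ln t$ and the spectral measures are zero-dimensional. For each $p<\alpha$ there is an arbitrarily small smooth $W$ for which absolutely continuous spectrum fills $[0,\infty)$ and ballistic transport occurs. For radial fields and all $0<\alpha<1$, we also obtain absolutely continuous spectrum from an explicit decaying potential with a single angular harmonic.
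\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A magnetic field bends the path of a charged particle in the plane, and it may confine the particle even though it tends to zero at infinity. We ask how much of this confinement survives when a decaying electric potential is added. If $H$ is the Hamiltonian and $\vp(t)=e^{-itH}\vp$, confinement can be measured by the spectral type of $H$ and by the growth of the moments
\[
\langle\vp(t),|\bx|^\nu\vp(t)\rangle,\qquad \nu>0 .
\]
The two are only loosely related. Spectral measures of positive dimension force power-like growth in time average \cite{Last}, but even pure point spectrum allows almost ballistic motion \cite{RJLS}.

Miller and Simon \cite{MS} showed that a radial field $B\sim|\bx|^{-\alpha}$ with $0<\alpha<1$ gives a Hamiltonian $H_0$ with dense pure point spectrum $[0,\infty)$. Their proof rests on the conservation of angular momentum. C\'ardenas, Hundertmark, Stockmeyer and Wugalter \cite{CHSW} studied $H=H_0+W$ for non-radial potentials that are analytic, or of Gevrey class, in the angle. They bounded the moments by a power of $\ln t$ when the non-radial part of $W$ decays exponentially. When it decays like $|\bx|^{-p}$, with $p>2-\alpha$ in the analytic case, they obtained a power of $t$. They left the spectral type of $H$ open, and suggested that any continuous spectrum created by $W$ would be singular.

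Here we find the critical decay rate for $0<\alpha<1/2$, in the class of all bounded potentials and without any symmetry of the field. It is the decay rate of the field itself:
\begin{center}
\begin{tabular}{lll}
$p>\alpha$, every $W$: & zero-dimensional spectral measures, & logarithmic spreading;\\
$p<\alpha$, suitable $W$: & $\sigma_{\rm ac}(H)=[0,\infty)$, & ballistic transport.
\end{tabular}
\end{center}
We also show, for every $0<\alpha<1$, that absolutely continuous spectrum occurs within the class of potentials considered in \cite{CHSW}.

The reason for stability is simple. Near a point $\bx$ the particle sees the Landau levels $(2n+1)B(\bx)$. A given energy lies between two of them on rings around the origin whose width is at least of order $|\bx|^{1-\alpha}$. For $\alpha<1/2$ this is much more than the cyclotron radius $|\bx|^{\alpha}$. The rings therefore act as barriers, and they persist as long as $|W|<B$.

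The main work is to show that a slightly larger potential can carry the particle through all these rings. An ordinary trough of depth $w$ holds a state of width at least $w^{-1/2}$, and so it resists the Lorentz force only if $w\gg B^{2/3}$. This leads to $p<2\alpha/3$. To reach $w\gg B$ we use Bragg reflection from a grating $2w\cos2\phi$ whose spacing is tuned to a cyclotron orbit. Such a grating guides only a window of energies that shrinks to a point as $|\bx|\to\infty$, which is not enough for absolutely continuous spectrum. It can, however, be designed so that each energy in the window travels along its own curve. We may then cut it lengthwise, move the halves apart, and retune each half to a smaller window. Repeating this gives a binary tree of gratings that guides almost every energy to infinity.

Several ingredients have a history. Sparse barriers were used to exclude absolutely continuous spectrum by Simon and Spencer \cite{SS}, and to obtain point spectrum for almost every value of a parameter by Kirsch, Molchanov and Pastur \cite{KMP}. Becker and Yang \cite{BY} recently combined annular barriers with spectral averaging to remove the continuous spectrum of the Laplacian. Local comparison with a constant field appears, for example, in \cite{EH}. Chirped potentials of Wigner--von Neumann type are known to trap a particle against a constant force in one dimension \cite{NP,Liu}, and this is the transverse mechanism in a single grating. Our expansion is of Gaussian beam type \cite{Ral}, with a two-scale reduction at a Bragg resonance as in \cite{FLW}. Magnetic transport along channels of constant depth is studied in \cite{EJK}. To our knowledge, the threshold and the branching construction are new.

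\emph{Plan of the paper.} Below we state the main results together with the two tools on which they rest, a tunnelling estimate and the existence of guided waves. Sections~\ref{s:loc} and~\ref{s:deloc} derive the main results from these tools, which are proved in Sections~\ref{s:tun} and~\ref{s:beam}. Section~\ref{s:spiral} contains the example that is analytic in the angle.

\subsection{The model and main results}
We write $\bx=(x,y)$ and $\langle\bx\rangle=(1+|\bx|^2)^{1/2}$. The notation $f\asymp g$ means that $f/g$ lies between two positive constants. The following condition is assumed throughout.

\begin{condition}\label{con}
The field $B$ is real and smooth on $\R^2$, and for some $\alpha\in(0,1)$,
\[
|\partial^\gamma B(\bx)|\le C_\gamma\langle\bx\rangle^{-\alpha-|\gamma|}\quad\text{for all }\gamma,
\qquad \liminf_{|\bx|\to\infty}|\bx|^\alpha B(\bx)>0 .
\]
\end{condition}

For instance, $B$ may be a smooth radial field whose flux function $\Phi(r)=\int_0^rB(s)s\,ds$ is a positive multiple of $r^{2-\alpha}$ for large $r$.

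Let $\mathbf A$ be smooth with $\curl\mathbf A=B$, put $\Pi=-i\nabla-\mathbf A$, and let
\[
H=H_0+W,\qquad H_0=\Pi^2,\qquad W\in L^\infty(\R^2;\R).
\]
This operator is essentially self-adjoint on $C_0^\infty(\R^2)$. If $W\to0$ at infinity, its essential spectrum is $[0,\infty)$, by \cite[Theorem~6.1]{CFKS} and Weyl's theorem. We denote its spectral projections by $E_I(H)$.

\begin{theorem}[Localisation]\label{t:loc}
Let $\alpha<1/2$ and $\limsup_{|\bx|\to\infty}|W(\bx)|/B(\bx)<1$.
\begin{enumerate}
\item[(i)] For every bounded interval $I$ and $\nu>0$ there is $C$ such that, for all $\vp\in E_I(H)L^2(\R^2)$ and $t\in\R$,
\[
\langle\vp(t),|\bx|^\nu\vp(t)\rangle\le C\Big(\langle\vp,|\bx|^\nu\vp\rangle+\big(\ln(2+|t|)\big)^{\nu/(1-2\alpha)}\|\vp\|^2\Big).
\]
\item[(ii)] The spectral measures of $H$ are carried by a set of Hausdorff dimension zero. In particular, $\sigma_{\rm ac}(H)=\emptyset$.
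\item[(iii)] Let $U\ge0$ be continuous, compactly supported and not identically zero. Then $H+gU$ has pure point spectrum for almost every $g\in\R$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Delocalisation]\label{t:deloc}
Let $0<p<\min\{\alpha,(1+\alpha)/3\}$ and $\epsilon>0$. There is a real $W\in C^\infty(\R^2)$, with $|W|\le\epsilon\langle\bx\rangle^{-p}$ and $\partial^\gamma W=\mathcal O(|\bx|^{-p})$ for all $\gamma$, for which the following hold.
\begin{enumerate}
\item[(i)] $\sigma_{\rm ac}(H)=[0,\infty)$. Moreover, every Borel subset of $(0,\infty)$ of positive Lebesgue measure carries absolutely continuous spectrum.
\item[(ii)] For every nonempty open interval $I\subset(0,\infty)$ there is $\vp\in E_I(H)L^2(\R^2)$, with all moments finite, such that for each $\nu>0$,
\[
\liminf_{T\to\infty}\frac1{T^{1+\nu}}\int_0^T\langle\vp(t),|\bx|^\nu\vp(t)\rangle\,dt>0 .
\]
\end{enumerate}
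\end{theorem}

Since $\alpha\le(1+\alpha)/3$ for $\alpha\le1/2$, the two theorems meet.

\begin{corollary}[The threshold]
Let $0<\alpha<1/2$. If $p>\alpha$, the conclusions of Theorem~\ref{t:loc} hold for every bounded $W=\mathcal O(|\bx|^{-p})$. If $0<p<\alpha$, those of Theorem~\ref{t:deloc} hold for some such $W$.
\end{corollary}

\begin{remarks}
(i) Theorem~\ref{t:loc} needs no regularity of $W$. For the fields it covers, it gives a logarithmic bound under the decay $|\bx|^{-\alpha}$, where \cite{CHSW} requires exponential decay. The results of \cite{CHSW} do allow rougher radial fields and non-decaying radial potentials, which we do not treat.

(ii) For $1/2\le\alpha<1$ we prove only the delocalisation half, and we do not claim that $(1+\alpha)/3$ is optimal. We also leave open the case $p=\alpha$ with a large constant.
\end{remarks}

Theorem~\ref{t:loc} follows from the next estimate.

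\begin{theorem}[Tunnelling estimates]\label{t:tun}
Assume the hypotheses of Theorem~\ref{t:loc} and let $E_0>0$. There are $C_0>1$ and $c,C,R_0>0$ with the following property. For $R\ge R_0$ and $|E|\le E_0$ there is a smooth function $\chi=\chi_{R,E}$ with values in $[0,1]$, equal to $1$ for $|\bx|\le R$ and to $0$ for $|\bx|\ge C_0R$, such that
\begin{equation}\label{tun1}
\|[H,\chi]E_J(H)\|\le Ce^{-cR^{1-2\alpha}},\qquad J=[E-cR^{-\alpha},E+cR^{-\alpha}].
\end{equation}
Moreover, if $u\in H^2_{\rm loc}(\R^2)$ satisfies $Hu=Eu$ for $R<|\bx|<C_0R$, then
\begin{equation}\label{tun2}
\|[H,\chi]u\|\le Ce^{-cR^{1-2\alpha}}\|\one_{|\bx|\le C_0R}\,u\| .
\end{equation}
\end{theorem}

Theorem~\ref{t:deloc} follows from the existence of approximate solutions that travel to infinity. We write $\|u\|_x$ for the norm of $u(x,\cdot)$ in $L^2(\R,dy)$. The interval $[5,6]$ below is only a normalisation.

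\begin{theorem}[Guided waves]\label{t:beam}
Let $0<p<\min\{\alpha,(1+\alpha)/3\}$. There are $\eta,C>0$ and a real smooth $W$, supported in $\Gamma=\{x\ge1,\ |y|\le Cx^{1-\eta}\}$ and satisfying $\partial^\gamma W=\mathcal O(x^{-p})$ for all $\gamma$, with the following property. For almost every $E\in[5,6]$ there are smooth functions $u(x,y)$ and $v_*(x)$, defined for large $x$, such that $\supp u\subset\Gamma$ and, as $x\to\infty$,
\begin{equation}\label{beam}
\begin{gathered}
v_*\asymp1,\qquad v_*'\to0,\qquad \|u\|_x\asymp1,\\
\|(\Pi_1-v_*)u\|_x\to0,\qquad \|(H-E)u\|_x=\mathcal O(x^{-3}).
\end{gathered}
\end{equation}
\end{theorem}

\section{From tunnelling estimates to localisation}\label{s:loc}

We first recall two standard facts. Let $\varrho=\langle\bx\rangle^{-2}$. By the diamagnetic inequality, the measure
\begin{equation}\label{muH}
\mu_H(S)=\tr\big(\varrho E_S(H)\varrho\big)
\end{equation}
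is finite on bounded sets. It has the same null sets as $S\mapsto E_S(H)$. The expansion in generalised eigenfunctions \cite[Section~C.5]{Sim}, \cite{KKS} states that
\begin{equation}\label{gef}
\varrho E_S(H)\varrho=\int_SP(E)\,d\mu_H(E)\qquad\text{for bounded Borel sets }S.
\end{equation}
Here $P(E)\ge0$ has trace one, and its range consists of functions $\varrho u\in L^2$ with $u\in H^2_{\rm loc}$ and $Hu=Eu$. The second fact is spectral averaging \cite[Section~4]{CH}: if $U\ge0$ is bounded and $Z$ is a Borel set of Lebesgue measure zero, then $E_Z(H+gU)U^{1/2}=0$ for almost every $g$.

\begin{proof}[Proof of Theorem~\ref{t:loc}]
(i) Choose $E_0$ and $h\in C_0^\infty((-E_0,E_0))$ with $h=1$ on $I$. Fix $R\ge R_0$ and put $\delta=cR^{-\alpha}$. Write $h$ as a sum of $\mathcal O(1/\delta)$ functions $h_k$ supported in intervals $[E_k-\delta/2,E_k+\delta/2]$ with $|E_k|\le E_0$. Choose real $\tilde h_k$ equal to one on these intervals and supported in $J_k=[E_k-\delta,E_k+\delta]$. We may assume that the $j$-th derivatives of $h_k$ and $\tilde h_k$ are $\mathcal O(\delta^{-j})$.

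Let $\chi=\chi_{R,E_k}$, and let $\epsilon_R$ be the right side of \eqref{tun1}. Duhamel's formula gives
\[
\|[e^{isH},\chi]E_{J_k}(H)\|\le|s|\,\epsilon_R ,
\]
and by taking adjoints the same holds with the projection on the left. Put $f_k(\lambda)=e^{-it\lambda}h_k(\lambda)$. Since $f_k=f_k\tilde h_k$,
\[
[f_k(H),\chi]=f_k(H)[\tilde h_k(H),\chi]+[f_k(H),\chi]\tilde h_k(H).
\]
On the right, each commutator stands next to a function supported in $J_k$. Fourier inversion therefore gives $\|[f_k(H),\chi]\|\le C(|t|+\delta^{-1})\epsilon_R$. We multiply by $\one_{|\bx|\ge C_0R}$ on the left and by $\one_{|\bx|\le R}$ on the right, and sum over $k$. As $\vp=h(H)\vp$, we obtain, with a smaller $c$,
\[
\|\one_{|\bx|\ge C_0R}\,\vp(t)\|\le\|\one_{|\bx|>R}\,\vp\|+C(1+|t|)e^{-cR^{1-2\alpha}}\|\vp\| .
\]
Insert this in
\[
\langle\vp(t),|\bx|^\nu\vp(t)\rangle=\nu C_0^\nu\int_0^\infty R^{\nu-1}\|\one_{|\bx|\ge C_0R}\,\vp(t)\|^2\,dR
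\]
for $R$ above a large multiple of $(\ln(2+|t|))^{1/(1-2\alpha)}$, and use $\|\vp(t)\|=\|\vp\|$ for smaller $R$. This proves (i).

(ii) Fix $E_0$. Let $H_m$ be the Dirichlet realisation of $H$ on $\{2^{m-1}/C_0<|\bx|<2^{m+2}C_0\}$. By the diamagnetic bound on the heat trace, $H_m$ has $\mathcal O(4^m)$ eigenvalues below $E_0+1$. Hence
\[
Z=\big\{E\in[-E_0,E_0]:\ \dist(E,\sigma(H_m))<2^{-m^2}\text{ for infinitely many }m\big\}
\]
has Hausdorff dimension zero.

Suppose that $E\in[-E_0,E_0]\setminus Z$, that $u\in H^2_{\rm loc}$ with $\varrho u\in L^2$, and that $Hu=Eu$ outside a compact set. The function $\chi_m=\chi_{2^{m+1},E}-\chi_{2^m/C_0,E}$ equals one for $2^m\le|\bx|\le2^{m+1}$, and $\chi_mu$ lies in the domain of $H_m$. By \eqref{tun2}, for large $m$,
\[
\|\chi_mu\|\le2^{m^2}\|[H,\chi_m]u\|\le C\,2^{m^2}4^m\exp\big(-c\,2^{m(1-2\alpha)}\big).
\]
Thus $u\in L^2$. By \eqref{gef}, the restriction of $\mu_H$ to $[-E_0,E_0]$ is carried by $Z$ and the countable set of eigenvalues. Letting $E_0$ run through the integers gives (ii).

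(iii) The last argument used the equation only outside a compact set. It therefore shows that the continuous spectrum of $H+gU$ in $[-E_0,E_0]$ is carried by the same set $Z$ for every $g$. For almost every $g$ we have $E_Z(H+gU)U^{1/2}=0$. Fix such a $g$ and apply \eqref{gef} to $H+gU$. For $\mu_{H+gU}$-almost every $E\in Z$ we get $U^{1/2}P(E)=0$, so the corresponding solutions vanish on the open set $\{U>0\}$. By unique continuation they vanish identically, whereas $\tr P(E)=1$. Hence $\mu_{H+gU}(Z)=0$.
\end{proof}

\section{From guided waves to transport}\label{s:deloc}

The following criterion lets us treat one energy at a time. No regularity of the waves in $E$ is needed. We write $G_\ve(E)=(H-E-i\ve)^{-1}$, and all limits in $\ve$ are taken as $\ve\downarrow0$.

\begin{lemma}\label{l:crit}
Let $F_\ve$ be either the identity or $\one_{|\bx|>1/\ve}$. Suppose that for almost every $E>0$ there are $f\in\varrho L^2$ and $u_\ve\in\mathcal D(H)$ with
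\begin{equation}\label{crit}
\|(H-E-i\ve)u_\ve-f\|=o(\ve^{1/2}),\qquad \liminf\ve\|F_\ve u_\ve\|^2>0 .
\end{equation}
Then there are $\vp_1,\vp_2,\ldots\in C_0^\infty(\R^2)$ such that the Borel sets
\[
\Sigma_n=\{E>0:\ \liminf\ve\|F_\ve G_\ve(E)\vp_n\|^2>0\}
\]
cover $(0,\infty)$ up to a null set. Every Borel subset of $(0,\infty)$ of positive measure carries absolutely continuous spectrum.
\end{lemma}

\begin{proof}
If $J$ is a bounded open interval containing $E$, then by \eqref{muH},
\[
\ve\|G_\ve(E)\varrho\|^2\le\int_J\frac{\ve\,d\mu_H(\lambda)}{(\lambda-E)^2+\ve^2}+\mathcal O(\ve).
\]
So $\limsup\ve\|G_\ve(E)\varrho\|^2<\infty$ for almost every $E$. Choose the $\vp_n$ so that the functions $\varrho^{-1}\vp_n$ are dense in $L^2$.

By \eqref{crit}, $\|u_\ve-G_\ve(E)f\|=o(\ve^{-1/2})$, and hence $\liminf\ve\|F_\ve G_\ve(E)f\|^2>0$. Also
\[
\|G_\ve(E)(f-\vp_n)\|\le\|G_\ve(E)\varrho\|\,\|\varrho^{-1}(f-\vp_n)\| .
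\]
Thus almost every $E>0$ lies in some $\Sigma_n$. Finally, $\pi^{-1}\ve\|G_\ve(E)\vp_n\|^2$ converges almost everywhere to the absolutely continuous density of the spectral measure of $\vp_n$. This density is therefore positive almost everywhere on $\Sigma_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:deloc}]
Condition~\ref{con} is invariant under rotations and dilations. So Theorem~\ref{t:beam} holds along any half-line from the origin, and with $[5,6]$ replaced by $[5a,6a]$ for any $a>0$. Cover $(0,\infty)$ by such intervals $I_1,I_2,\dots$, and choose pairwise disjoint open sectors, one for each $I_k$. Apply Theorem~\ref{t:beam} along the axis of the $k$-th sector, with an admissible exponent $p'>p$.

Multiply the resulting potential by a smooth cutoff that vanishes for $|\bx|\le R_k$ and equals one for $|\bx|\ge2R_k$, and call the product $W_k$. If $R_k\ge k$ is large enough, $W_k$ is supported in its sector and $|\partial^\gamma W_k|\le\epsilon\langle\bx\rangle^{-p}$ for $|\gamma|\le k$. Then $W=\sum_kW_k$ obeys the stated bounds. The relations \eqref{beam} remain true for $H_0+W$, because far from the origin each wave is supported in its own sector.

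Fix $k$ and an admissible $E\in I_k$, and use coordinates adapted to the $k$-th sector. After multiplication by a cutoff in $x$, the wave $u$ is smooth on $\R^2$ and vanishes for $x\le x_0$, with $x_0$ large. Put
\[
f=(H-E)u\in\varrho L^2,\qquad \mathcal T(x)=\int_{x_0}^x\frac{dx'}{2v_*(x')},\qquad u_\ve=e^{-\ve\mathcal T}u .
\]
Since $\Pi_1e^{-\ve\mathcal T}=e^{-\ve\mathcal T}(\Pi_1+i\ve\mathcal T')$,
\begin{equation}\label{damp}
(H-E-i\ve)u_\ve-f=(e^{-\ve\mathcal T}-1)f+\ve e^{-\ve\mathcal T}\Big(\frac{i}{v_*}(\Pi_1-v_*)+\mathcal T''-\ve(\mathcal T')^2\Big)u .
\end{equation}
The first term has norm $\mathcal O(\ve)$. By \eqref{beam}, and since $\mathcal T\asymp x$ at infinity, the second has norm $o(\ve^{1/2})$. In particular $u_\ve\in\mathcal D(H)$. As $\|u\|_x\asymp1$, \eqref{crit} holds with $F_\ve=\one_{|\bx|>1/\ve}$. Lemma~\ref{l:crit} and $\sigma_{\rm ess}(H)=[0,\infty)$ give (i).

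For (ii) we pass from the resolvent to time averages, as in \cite{DT}. Choose $h\in C_0^\infty(I)$ equal to one on a nonempty open interval $I'$, and $n$ such that $\Sigma_n\cap I'$ has positive measure. Let $\vp=h(H)\vp_n$. Its moments are finite, because the operator kernel of $h(H)$ decays faster than any power \cite{GK}. For $E\in I'$ we have $\|G_\ve(E)(\vp-\vp_n)\|=\mathcal O(1)$. By Plancherel's theorem and Fatou's lemma,
\[
\liminf\,\ve\int_0^\infty e^{-2\ve t}\|F_\ve\vp(t)\|^2dt=\liminf\,\frac{\ve}{2\pi}\int_\R\|F_\ve G_\ve(E)\vp\|^2dE>0 .
\]
The times $t>N/\ve$ contribute at most $e^{-2N}\|\vp\|^2$ to the left side. Fix $N$ large and put $T=N/\ve$. Then $T^{-1}\int_0^T\|\one_{|\bx|>T/N}\,\vp(t)\|^2dt$ is bounded away from zero for large $T$, which proves (ii).
\end{proof}

\section{The tunnelling bounds}\label{s:tun}

Assume the hypotheses of Theorem~\ref{t:tun}. Choose $r_0,c_1>0$ and $\epsilon_0\in(0,1/5)$ such that $B\ge c_1|\bx|^{-\alpha}$ and $|W|\le(1-5\epsilon_0)B$ for $|\bx|\ge r_0$.

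Given $R$ and $E$, we select a field strength $b$ for which $E$ is far from the Landau levels. Put $b_R=c_1R^{-\alpha}/2$. If $E\le\epsilon_0b_R$, let $b=b_R$. Otherwise let $b=E/(2n)$, where $n$ is the least positive integer for which this is at most $b_R$. In both cases
\begin{equation}\label{midgap}
\epsilon_0b_R/2\le b\le b_R,\qquad \dist\big(E,\{b,3b,5b,\dots\}\big)\ge(1-\epsilon_0)b .
\end{equation}
With a constant $M\ge1$ to be fixed, define
\[
\tau=M^2(B-b)/b^2,\qquad \Omega_t=\{|\bx|\ge r_0:\ |\tau(\bx)|\le t\},\quad 0<t\le1 .
\]
For large $R$ we have $\tau>1$ on $\{r_0\le|\bx|\le R\}$ and $\tau<-1$ on $\{|\bx|\ge C_0R\}$, with a suitable constant $C_0$. So $\Omega_1\subset\{R<|\bx|<C_0R\}$.

\begin{lemma}\label{l:gap}
One can fix $M$ so that, for all large $R$, all $|E|\le E_0$ and all $u\in H^2(\R^2)$ supported in $\Omega_1$,
\[
\|(H-E)u\|\ge2\epsilon_0b\|u\| .
\]
\end{lemma}

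\begin{proof}
We may assume $\|(H-E)u\|\le\|u\|$, so that $\|\Pi u\|\le C\|u\|$. By scaling a periodic partition of unity, choose $\chi_i$ with $\sum\chi_i^2=1$, supported in discs of radius $M/b$, with
\[
\sum|\nabla\chi_i|^2\le C(b/M)^2,\qquad \sum|\Delta\chi_i|^2\le C(b/M)^4 .
\]
On a disc that meets $\Omega_1$ we have $(M/b)|\nabla B|\le CM/R=o(b^2)$. This is where $\alpha<1/2$ enters. Hence $|B-b|\le2b^2/M^2$ on the disc, for large $R$.

Let $\mathbf a$ be the vector potential of $B-b$ in the Poincar\'e gauge based at the centre of the disc. On the disc, $|\mathbf a|\le b/M$ and $|\dv\mathbf a|\le b^2$. The operator
\[
(\Pi+\mathbf a)^2=H_0+2\mathbf a\cdot\Pi-i\dv\mathbf a+|\mathbf a|^2
\]
has constant field $b$, so its spectrum is $\{b,3b,\dots\}$. By \eqref{midgap},
\[
(1-\epsilon_0)b\|\chi_iu\|\le\|\chi_i(H_0-E)u\|+\|[H_0,\chi_i]u\|+\|(2\mathbf a\cdot\Pi-i\dv\mathbf a+|\mathbf a|^2)\chi_iu\| .
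\]
Take the $\ell^2$ norm in $i$ and use $|W|\le(1-4\epsilon_0)b$ on $\Omega_1$. This gives
\[
3\epsilon_0b\|u\|\le\|(H-E)u\|+C(M^{-1}+b)\,b\|u\|,
\]
with $C$ independent of $M$. Now take first $M$ and then $R$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tun}]
Let $\mathcal B$ be one of two sets: the unit ball in the range of $E_{[E-\epsilon_0b,E+\epsilon_0b]}(H)$, or the set of solutions as in \eqref{tun2} with $\|\one_{|\bx|\le C_0R}\,u\|\le1$. Put $m(t)=\sup_{u\in\mathcal B}\|\one_{\Omega_t}u\|\le1$. In both cases
\[
\|\one_{\Omega_t}(H-E)u\|\le\epsilon_0b\,m(t),\qquad u\in\mathcal B .
\]
In the first case this holds because $(H-E)u\in\epsilon_0b\,\mathcal B$.

On $\Omega_1$ we have $|\nabla\tau|\le CR^{\alpha-1}$ and $|\Delta\tau|\le CR^{\alpha-2}$. Let $h=\Lambda R^{2\alpha-1}$, with a constant $\Lambda\ge1$. For $t+h\le1$, a suitable function of $\tau$ gives a smooth $f$ with values in $[0,1]$, equal to one on $\Omega_t$ and supported in $\Omega_{t+h}$, such that $|\nabla f|+|\Delta f|\le Cb/\Lambda$. The identity
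\[
\|\Pi(fu)\|^2=\operatorname{Re}\langle f^2u,H_0u\rangle+\|u\nabla f\|^2
\]
yields
\begin{equation}\label{cacc}
\|\one_{\Omega_t}\Pi u\|\le Cm(t+h),\qquad u\in\mathcal B .
\end{equation}
Apply Lemma~\ref{l:gap} to $fu$ and estimate $[H,f]u$ by \eqref{cacc}. For $t+2h\le1$ we get
\[
2\epsilon_0b\,m(t)\le\epsilon_0b\,m(t+h)+C\Lambda^{-1}b\,m(t+2h).
\]
Fix $\Lambda$ so large that $m(t)\le\frac34m(t+2h)$. Iteration gives $m(1/2)\le Ce^{-cR^{1-2\alpha}}$.

Finally, let $\chi$ be a fixed smooth function of $\tau$ that equals $1$ for $\tau\ge1/4$ and $0$ for $\tau\le-1/4$, extended by $1$ to $|\bx|\le r_0$. By \eqref{cacc}, $\|[H,\chi]u\|\le Cm(1/2)$ for $u\in\mathcal B$. This proves \eqref{tun1} and \eqref{tun2}.
\end{proof}

\section{Construction of the guided waves}\label{s:beam}

In this section we prove Theorem~\ref{t:beam}. Increasing $p$, we may assume $p>2\alpha/3$. Fix $\eta$ with $0<10\eta<\min\{p,\ \alpha-p,\ 1+\alpha-3p\}$, and put
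\[
w=x^{-p},\qquad \delta=3p-2\alpha+2\eta .
\]
Then
\begin{equation}\label{exps}
2\eta<\delta<p-2\eta,\qquad \alpha+\delta<1-8\eta .
\end{equation}
At distance $x$ there will be about $x^\delta$ gratings. Each has width of order $x^\alpha$ and serves an energy window of length about $x^{-\delta}$. The last inequality in \eqref{exps} says that there is room for all of them.

A smooth function $f(x,s)$, defined for large $x$ and $1/2\le s\le2$, belongs to $S^k$ if
\[
|\partial_x^i\partial_s^jf|\le C_{ij}x^{k-i}\qquad\text{for all }i,j .
\]
Functions of $x$ alone are included. For families indexed by dyadic intervals, the constants must not depend on the interval. Cartesian derivatives are denoted by $\nabla=(\partial_1,\partial_2)$.

\subsection{The tree of gratings}
Put $X_t=2^{t/\delta}$. Choose a smooth $\tau:\R\to[0,1]$ with $\tau=0$ on $(-\infty,1/3]$ and $\tau=1$ on $[2/3,\infty)$. Choose $\psi\in C_0^\infty((0,4/3))$ with $\sum_{m\in\Z}\psi(\cdot-m)=1$. Set
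\[
\tau_m(x)=\tau(\delta\log_2x-m),\qquad \psi_m(x)=\psi(\delta\log_2x-m).
\]
Let $\Lambda$ be a large constant. To a dyadic interval $Q=[a,a+2^{-m}]\subset[5,6]$ of generation $m$ we attach the triple
\[
\mathsf P_Q=\big(\Lambda X_m^{\alpha+\delta}(6-a),\ a+2^{1-m},\ 2^{-m}\big).
\]
Its entries are the position, the reference energy and the window length of a grating. If $Q^*$ is the parent of $Q$, we interpolate:
\[
(y_Q,e_Q,d_Q)(x)=(1-\tau_m(x))\mathsf P_{Q^*}+\tau_m(x)\mathsf P_Q,\qquad X_m\le x\le X_{m+4/3}.
\]
These functions agree with those of $Q^*$ on the common range $[X_m,X_{m+1/3}]$. We have $y_Q\in S^{\alpha+\delta}$, $e_Q\in S^0$, $e_Q\ge5$, $d_Q\in S^{-\delta}$ and $d_Q\asymp x^{-\delta}$.

We use only the generations $m\ge m_0$, with $m_0$ large depending on $\Lambda$. Put
\[
B_Q(x)=B(x,y_Q(x)),\qquad \beta_Q=\frac{B_Q}{\sqrt{1+(y_Q')^2}},\qquad s=\beta_Q(x)\,(y-y_Q(x)).
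\]
Both $B_Q$ and $\beta_Q$ lie in $S^{-\alpha}$. They are comparable to $x^{-\alpha}$, with constants independent of $\Lambda$. On the strip $1/2\le s\le2$ define
\[
\kappa_Q=\sqrt{e_Q-(1-d_Q)s^2},\qquad \phi_Q=\frac1{B_Q(x)}\int_1^s\kappa_Q(x,s')\,ds'\in S^{\alpha}.
\]
We shall see that an energy $E\in Q$ travels close to the curve
\[
y=\widehat Y_Q(x,E)=y_Q+\frac{\sqrt{q_Q}}{\beta_Q},\qquad q_Q(x,E)=\frac{e_Q-E}{d_Q}.
\]
Here $1\le q_Q\le2$, since the inequalities $d_Q\le e_Q-E\le2d_Q$ hold at both ends of the interpolation.

Choose $\chi_Q\in C_0^\infty(Q)$ that vanishes within $m^{-2}2^{-m}$ of the endpoints, equals one at distance at least $2m^{-2}2^{-m}$ from them, and has $j$-th derivative $\mathcal O((m^22^m)^j)$. Let
\[
W_Q=2w\,\psi_m(x)\,\chi_Q(e_Q-d_Qs^2)\cos2\phi_Q
\]
on the strip, and $W_Q=0$ elsewhere. This function is smooth, and its support lies in the union of the curves $\widehat Y_Q(\cdot,E)$ with $E\in\supp\chi_Q$.

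\begin{lemma}\label{l:disj}
If $\Lambda$ and then $m_0$ are large, these unions of curves are disjoint for distinct intervals of the same generation $m\ge m_0$.
\end{lemma}

\begin{proof}
Let $Q$ lie to the left of $Q'$, and let $E\in\supp\chi_Q$ and $E'\in\supp\chi_{Q'}$. We show that $\widehat Y_Q(x,E)>\widehat Y_{Q'}(x,E')$. Note that $X_m^\delta2^{-m}=1$.

If the parents differ, then $y_Q-y_{Q'}\ge\Lambda X_{m-1}^\alpha$, while both terms $\sqrt q/\beta$ lie in $[0,CX_m^\alpha]$. The claim follows for large $\Lambda$.

If the parents agree, then $y_Q-y_{Q'}=\Lambda X_m^\alpha\tau_m$, and hence $|\beta_Q^{-1}-\beta_{Q'}^{-1}|\le C_\Lambda X_m^{2\alpha-1}$. Where $\tau_m=0$ we have $\sqrt{q_Q(x,E)}-\sqrt{q_{Q'}(x,E')}\ge cm^{-2}$, and the interpolation changes each square root by at most $C\tau_m$. Therefore
\[
\widehat Y_Q(x,E)-\widehat Y_{Q'}(x,E')\ge X_m^\alpha\big((\Lambda-C)\tau_m+cm^{-2}-C_\Lambda X_m^{\alpha-1}\big)>0 .\qedhere
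\]
\end{proof}

Our potential is $W=\sum_QW_Q$, summed over all generations $m\ge m_0$. For $f\in S^k$ the chain rule gives
\begin{equation}\label{chain}
\partial_2f=\beta_Q\partial_sf\in S^{k-\alpha},\qquad \partial_1f+y_Q'\partial_2f\in S^{k-1}.
\end{equation}
So all Cartesian derivatives of $\cos2\phi_Q$ and of the cutoffs are bounded. At most two terms $W_Q$ are nonzero at any point, and thus $\partial^\gamma W=\mathcal O(x^{-p})$. All the strips lie in a region $|y|\le Cx^{\alpha+\delta}$.

By the Borel--Cantelli lemma, almost every $E\in[5,6]$ satisfies
\[
\dist(E,2^{-m}\Z)\ge3m^{-2}2^{-m}\qquad\text{for all large }m .
\]
Fix such an $E$ for the rest of the section. The data attached to the intervals $Q\ni E$ patch together to smooth functions defined for all large $x$. We call them $y_0,e,d,B_0,\beta,s,\kappa,\phi,q$. If $|s-\sqrt q|\le x^{-\eta}$ and $\psi_m(x)\ne0$, then
\[
|e-ds^2-E|=d\,|q-s^2|\le m^{-2}2^{-m}
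\]
for large $x$, so the corresponding cutoff $\chi_Q$ equals one. Lemma~\ref{l:disj} and $\sum\psi_m=1$ now give
\begin{equation}\label{Wloc}
W=2w\cos2\phi\qquad\text{for }|s-\sqrt q|\le x^{-\eta}\text{ and large }x .
\end{equation}

\subsection{The ray}
The wave will consist mainly of two components with kinetic momenta $\bv\pm\nabla\phi$. The next lemma gives a curve on which both have the right energy, and shows that moving away from this curve costs energy.

\begin{lemma}\label{l:ray}
There are a curve $y=Y(x)$, given by $s=s_*(x)\in\sqrt q+S^{-2\eta}$, and a real smooth function $\Theta$ on the strip, with the following properties. Put $z=y-Y(x)$ and $\bv=\nabla\Theta-\mathbf A$. Then
\begin{gather}
\bv,\nabla\phi\in S^0,\qquad v_1\asymp1,\qquad \partial_2\phi\asymp1,\qquad Y',\ \partial_1\phi,\ \bv\cdot\nabla z\in S^{-8\eta},\label{ray1}\\
\bv\cdot\nabla\phi\in z^2S^{-2\alpha-\delta-8\eta},\label{ray2}\\
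|\bv|^2+|\nabla\phi|^2+w-E\in K(x)z^2+z^3S^{-3\alpha-\delta},\label{ray3}
\end{gather}
where $K\in S^{-2\alpha-\delta}$ and $K\asymp x^{-2\alpha-\delta}$.
\end{lemma}

\begin{proof}
Let $\mathbf t=(\partial_2\phi,-\partial_1\phi)/|\nabla\phi|$ and $V=(E-w-|\nabla\phi|^2)^{1/2}$. By \eqref{chain},
\[
\nabla\phi\in\frac{\kappa\,(-y_0',1)}{\sqrt{1+(y_0')^2}}+S^{\alpha-1},\qquad
\mathbf t\in\frac{(1,y_0')}{\sqrt{1+(y_0')^2}}+S^{\alpha-1}.
\]
Since $E-\kappa^2=s^2-d(s^2+q)$, it follows from \eqref{exps} that
\[
V\in s-d\,\frac{s^2+q}{2s}+S^{-\delta-2\eta}.
\]
Consider $g=B+\curl(V\mathbf t)$. Condition~\ref{con} gives $B\in B_0+S^{-1}$ on the strip. By \eqref{chain}, modulo $S^{-1}$,
\[
\curl(V\mathbf t)\equiv-\partial_2\big(V(t_1+y_0't_2)\big)\equiv-B_0\,\partial_sV .
\]
Therefore
\begin{equation}\label{balance}
g\in\frac{B_0d}{2}\Big(1-\frac q{s^2}+S^{-2\eta}\Big).
\end{equation}
For large $x$ the bracket has a unique zero $s_*$, and its $s$-derivative is bounded away from zero. Implicit differentiation gives $s_*\in\sqrt q+S^{-2\eta}$. We put $Y=y_0+s_*/\beta$, so that $Y'\in y_0'+S^{\alpha-1}$ and $s-s_*=\beta z$.

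Now set
\[
\tilde v=\int_Y^yg(x,y')\,dy',\qquad \bv=V\mathbf t+(\tilde v,0).
\]
Then $\curl\bv=-B$. Hence $\mathbf A+\bv$ is a gradient $\nabla\Theta$ on the simply connected strip. The function $\tilde v$ lies in $S^{-\delta}$ and vanishes to second order at $s=s_*$, so $\tilde v\in z^2S^{-2\alpha-\delta}$.

The functions $y_0'$, $Y'$ and $\partial_1\phi$ lie in $S^{\alpha+\delta-1}\subset S^{-8\eta}$, and so does $\bv\cdot\nabla z=Vt_2-Y'v_1$. This gives \eqref{ray1}. Next, $\bv\cdot\nabla\phi=\tilde v\,\partial_1\phi$, which gives \eqref{ray2}. The left side of \eqref{ray3} equals $2Vt_1\tilde v+\tilde v^2$. Taylor's formula gives \eqref{ray3} with $K=(Vt_1\,\partial_2g)|_{s=s_*}$, and $K\asymp x^{-2\alpha-\delta}$ by \eqref{balance}.
\end{proof}

\subsection{The wave}
Let $v_*(x)$ and $\kappa_*(x)$ be the values of $v_1$ and $\nabla\phi\cdot\nabla z$ at $s=s_*$. Both lie in $S^0$ and are comparable to $1$. Define
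\[
\ell=\Big(\frac{2\kappa_*^2}{wK}\Big)^{1/4}\asymp x^{p+\eta/2},\qquad
\omega=K\ell^2=\frac{2\kappa_*^2}{w\ell^2}\asymp x^{-p-\eta},\qquad \xi=\frac z\ell .
\]
The wave will have width $\ell$. Because $p<\alpha$, this is much less than the width of the strip: we have $s=s_*+\beta\ell\xi$ with $\beta\ell\in S^{-9\eta}$.

We look for $u$ in the form
\begin{equation}\label{ansatz}
u=\exp\Big(i\Theta+i\int^x\lambda\Big)\,\cU(x,\xi,\vt)\big|_{\vt=\phi},
\end{equation}
with a complex function $\lambda(x)$. Write $D=-i\partial$. Wherever \eqref{Wloc} holds, $(H-E)u$ has the form \eqref{ansatz} with $\cU$ replaced by $L_\lambda\cU$, where
\[
L_\lambda=\big(-i\nabla+\bv+(\lambda,0)+\nabla\phi\,D_\vt\big)^2+2w\cos2\vt-E .
\]
Here $\nabla$ acts at fixed $\vt$. In the variables $(x,\xi)$,
\begin{equation}\label{grad}
\nabla=\ell^{-1}(\nabla z)\,\partial_\xi+(1,0)\big(\partial_x-\ell'\ell^{-1}\xi\partial_\xi\big).
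\end{equation}

Let $\cS^k$ be the space of finite sums $\sum_{n\text{ odd}}f_n(x,\xi)e^{in\vt}$ such that
\[
|\partial_x^i\partial_\xi^jf_n|\le C_{ijN}\,x^{k-i}\langle\xi\rangle^{-N}\qquad\text{for all }i,j,N .
\]
An operator has \emph{order} $k$ if it maps $\cS^{k'}$ to $\cS^{k'+k}$ for every $k'$. We will eventually cut off at $|\xi|\le x^\eta$, so only the values of the coefficients near $s=s_*$ matter. After making the Taylor expansions used below, we may therefore change each coefficient outside $3/4\le s\le7/4$ so that it obeys the same symbol bounds for all $s\in\R$, keeping $|\nabla\phi|^2\asymp1$. Multiplication by an element of $S^k$ then has order $k$.

\begin{lemma}\label{l:op}
For $\lambda\in S^{-p-\eta}$,
\begin{equation}\label{L}
L_\lambda=|\nabla\phi|^2(D_\vt^2-1)+w(2\cos2\vt-1)+\frac{2\kappa_*}{\ell}D_\xi D_\vt+\omega\xi^2+2v_*\lambda+\cR_\lambda ,
\end{equation}
where $\cR_\lambda$ has order $-p-2\eta$. If $\mu\in S^k$ with $k\le-p-\eta$, then $\cR_{\lambda+\mu}-\cR_\lambda$ has order $k-\eta$.
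\end{lemma}

\begin{proof}
Expanding the square gives
\begin{align*}
\cR_0={}&-\Delta-2i\bv\cdot\nabla-i\dv\bv-i(\Delta\phi)D_\vt
+2\big(-i\nabla\phi\cdot\nabla-\kappa_*\ell^{-1}D_\xi\big)D_\vt\\
&+2(\bv\cdot\nabla\phi)D_\vt+\big(|\bv|^2+|\nabla\phi|^2+w-E-Kz^2\big).
\end{align*}
The two parts of \eqref{grad} have orders $-p-\eta/2$ and $-1$. So $\Delta$ has order $-2p$, and $\bv\cdot\nabla$ has order $-p-8\eta$ by \eqref{ray1}. The next three terms have order $-\alpha$, since $\dv\bv,\Delta\phi\in S^{-\alpha}$ and $\nabla\phi\cdot\nabla z-\kappa_*\in zS^{-\alpha}$. Multiplication by $z^2x^{-2\alpha-\delta}$ has order $-p-\eta$, and multiplication by $zx^{-\alpha}$ has order $-9\eta$. Hence the last two terms have order $-p-9\eta$, by \eqref{ray2} and \eqref{ray3}. All these orders are at most $-p-2\eta$.

Finally,
\begin{equation}\label{Rl}
\cR_\lambda-\cR_0=2\lambda\mathcal N+\lambda^2-i\lambda',\qquad
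\mathcal N=-i\partial_1+(v_1-v_*)+(\partial_1\phi)D_\vt ,
\end{equation}
and $\mathcal N$ has order $-\eta$. Both assertions follow.
\end{proof}

\begin{lemma}\label{l:iter}
Let $a_0=e^{-\xi^2/2}$. For every $N$ there are $\lambda\in S^{-p-\eta}$ and $\cU\in a_0\cos\vt+\cS^{-\eta/2}$ such that $L_\lambda\cU\in\cS^{-N}$.
\end{lemma}

\begin{proof}
Write a function as $a\cos\vt+b\sin\vt+f$, where $f$ contains the harmonics with $|n|\ge3$, and identify it with the triple $(a,b,f)$. The three components live on different scales, which we record in the spaces
\[
\cX^k=\cS^k\times\cS^{k-\eta/2}\times\cS^{k-2\eta},\qquad
\cY^k=\cS^{k-p-\eta}\times\cS^{k-p-\eta/2}\times\cS^{k-2\eta}.
\]
Note that $\cX^k\subset\cS^k$ and $\cS^{k-p-\eta}\subset\cY^k\subset\cS^k$. Put $\lambda_0=-\omega/(2v_*)$ and define the model operator
\[
\mathcal M(a,b,f)=\Big(\omega(\xi^2-1)a-\frac{2\kappa_*}\ell\partial_\xi b,\ \ \frac{2\kappa_*}\ell\partial_\xi a-2wb,\ \ |\nabla\phi|^2(D_\vt^2-1)f\Big).
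\]

\emph{Step 1.} For $\lambda\in\lambda_0+S^{-p-3\eta/2}$ we claim that
\begin{equation}\label{gain}
(L_\lambda-\mathcal M)\cX^k\subset\cY^{k-\eta/2}.
\end{equation}
We use \eqref{L} and the identities
\[
(2\cos2\vt-1)\cos\vt=\cos3\vt,\qquad (2\cos2\vt-1)\sin\vt=\sin3\vt-2\sin\vt .
\]
They show that $(L_\lambda-\mathcal M)(a,b,f)$ is the sum of four terms:
\begin{itemize}
\item $\cR_\lambda+2v_*(\lambda-\lambda_0)$ applied to $(a,b,f)$;
\item $\omega(\xi^2-1)b\sin\vt$;
\item an operator of order $-p$ applied to $f$;
\item $w(a\cos3\vt+b\sin3\vt)$.
\end{itemize}
The first three lie in $\cS^{k-p-3\eta/2}\subset\cY^{k-\eta/2}$. The fourth has only a third component, and this lies in $\cS^{k-p}\subset\cS^{k-5\eta/2}$. This proves \eqref{gain}.

\emph{Step 2.} Given $F=(F_1,F_2,F_3)\in\cY^k$, we find $\cV=(a,b,f)\in\cX^k$ and $\mu\in S^{k-p-\eta}$ with
\begin{equation}\label{solve}
\mathcal M\cV+2v_*\mu\,a_0\cos\vt=F .
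\end{equation}
The third component is solved by dividing the $n$-th harmonic of $F_3$ by $|\nabla\phi|^2(n^2-1)$. The second gives
\[
b=\frac{\kappa_*}{w\ell}\,\partial_\xi a-\frac{F_2}{2w},\qquad\text{where }\frac{\kappa_*}{w\ell}\in S^{-\eta/2}.
\]
By the choice of $\ell$, the first then becomes
\begin{equation}\label{osc}
\omega(D_\xi^2+\xi^2-1)a+2v_*\mu\,a_0=F_1-\frac{\kappa_*}{w\ell}\,\partial_\xi F_2\in\cS^{k-p-\eta}.
\end{equation}
Choose $\mu(x)$ so that $2v_*\mu a_0$ is the orthogonal projection of the right side onto $a_0$. The operator $D_\xi^2+\xi^2-1$ has a continuous inverse on the Schwartz functions orthogonal to $a_0$. This gives $a\in\cS^k$, and then $b\in\cS^{k-\eta/2}$.

\emph{Step 3.} The triple $\cU_0=(a_0,\frac{\kappa_*}{w\ell}a_0',0)\in\cX^0$ satisfies $\mathcal M\cU_0=0$. So $L_{\lambda_0}\cU_0\in\cY^{-\eta/2}$ by \eqref{gain}. Suppose that
\[
\cU\in\cU_0+\cX^{-\eta/2},\qquad \lambda\in\lambda_0+S^{-p-3\eta/2},\qquad F:=-L_\lambda\cU\in\cY^k,
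\]
with $k\le-\eta/2$. Take $\cV$ and $\mu$ from \eqref{solve}. Then
\[
L_{\lambda+\mu}(\cU+\cV)=(L_{\lambda+\mu}-\mathcal M)\cV+2v_*\mu\,(\cU-a_0\cos\vt)+(\cR_{\lambda+\mu}-\cR_\lambda)\cU .
\]
By \eqref{gain} and Lemma~\ref{l:op}, this lies in $\cY^{k-\eta/2}$. Each step thus gains $\eta/2$, and finitely many steps prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:beam}]
Take $\lambda$ and $\cU$ from Lemma~\ref{l:iter} with $N=3$. Multiply $\cU$ by $\chi(x^{-\eta}\xi)$, where $\chi\in C_0^\infty((-1,1))$ equals one near zero. This changes $\cU$ by an element of $\bigcap_k\cS^k$. Define $u$ by \eqref{ansatz}. On its support $|s-\sqrt q|\le Cx^{-2\eta}$, so \eqref{Wloc} applies for large $x$.

Put $n(x)=\ell^{1/2}|\exp(i\int^x\lambda)|$. Since $\partial_\xi\phi\asymp\ell\to\infty$, we have $\cos^2\phi\ge1/2$ on a fixed fraction of the interval $|\xi|\le1$. Hence $\|u\|_x\asymp n$. On $\cU$, the operator $\Pi_1-v_*$ acts as $\mathcal N+\lambda$, with $\mathcal N$ from \eqref{Rl}. Therefore
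\[
\|(\Pi_1-v_*)u\|_x\le Cx^{-\eta}n,\qquad \|(H-E)u\|_x\le Cx^{-3}n .
\]

It remains to show that $n\asymp1$. This follows from the conservation of current. The current through a vertical line,
\[
\mathcal J(x)=\operatorname{Re}\int\bar u\,\Pi_1u\,dy,
\]
satisfies $\mathcal J\asymp n^2$ for large $x$. By the continuity equation,
\[
|\mathcal J'(x)|=\Big|\operatorname{Im}\int\bar u\,(H-E)u\,dy\Big|\le Cx^{-3}\mathcal J(x).
\]
So $\mathcal J$ has a finite positive limit, and \eqref{beam} follows.
\end{proof}

\section{A remark on potentials with one angular harmonic}\label{s:spiral}

The gratings oscillate rapidly in the angle. If slower decay is allowed, a spiral trough is enough. The potential below is a trigonometric polynomial of degree one in the polar angle $\theta$, so it satisfies the strongest angular regularity assumption of \cite{CHSW}. Thus the continuous spectrum in that class need not be singular.

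\begin{theorem}
Let $B$ be radial, let $0<p<2\alpha/3$, and let $p/2<\gamma<\min\{\alpha-p,1/2\}$. Put
\[
W=-w(r)\cos(\theta-r^{1-\gamma}),
\]
where $w$ is real and smooth, vanishes near $0$, and equals $r^{-p}$ for large $r$. Then conclusion {\rm(i)} of Theorem~\ref{t:deloc} holds.
\end{theorem}

\begin{proof}
Fix $E>0$. We verify \eqref{crit} with $F_\ve=1$. In the Poincar\'e gauge, and after conjugation with $r^{1/2}$, the operator acts in $L^2(dr\,d\theta)$ as
\[
D_r^2+P^2+W_1,\qquad P=\frac{D_\theta-\Phi(r)}r,\qquad W_1=W-\frac1{4r^2}.
\]
Let $\theta$ run over all large real numbers. Put $x=\theta^{1/(1-\gamma)}$ and $s=(1-\gamma)x^{-\gamma}(r-x)$, and use the classes $S^k$ on the strip $|s|\le1$. There $r^{1-\gamma}-\theta\in s+S^{\gamma-1}$. So the strip projects injectively to the plane, and $W_1\in-x^{-p}(\cos s+S^{\gamma-1})$.

\emph{The ray.} Let $V=(E-W_1)^{1/2}$. The equation $\partial_rW_1=2V(B+V/r)$ has the form $\sin s=f(x,s)$ with $f\in S^{p+\gamma-\alpha}$. This order is negative, so there is a solution $s_*\in S^{p+\gamma-\alpha}$. Let $r=Y$ be the corresponding radius, and put
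\[
v_*=V|_{r=Y},\qquad j=\Phi(Y)+Yv_*,\qquad v=\frac{j-\Phi(r)}r\in v_*+S^{\gamma-\alpha}.
\]
Since $\partial_rv=-B-v/r$, the function $v^2+W_1-E$ vanishes to second order at $r=Y$. Its $r$-derivative lies in $(1-\gamma)x^{-p-\gamma}(\sin s+S^{p+\gamma-\alpha})$. With $z=r-Y$ we conclude that
\[
v^2+W_1-E\in Kz^2+z^3S^{-p-3\gamma},\qquad K\in S^{-p-2\gamma},\quad K\asymp x^{-p-2\gamma}.
\]

\emph{The wave.} Let $\ell=K^{-1/4}\asymp x^l$, where $l=(p+2\gamma)/4<\gamma$. Put $\xi=z/\ell$ and
\[
\eta=\min\{\gamma-l,\ 1-\gamma-l,\ \alpha-\gamma,\ 2l\}>0 .
\]
We take $u=\exp\big(i\int^\theta(j+Y\lambda)\big)\,a(x,\xi)$ with $\lambda\in S^{-2l}$, and use the classes $\cS^k$ without the variable $\vt$. On $a$, the operator $P$ acts as $v+Y\lambda/r+r^{-1}D_\theta$. Since $dY/d\theta\in S^\gamma$, the last summand has order $\gamma-1-l\le-2l-\eta$. Hence $H-E$ acts as
\[
\ell^{-2}(D_\xi^2+\xi^2)+2v_*\lambda+\cR_\lambda .
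\]
Here $\cR_\lambda$ has order $-2l-\eta$, and $\cR_{\lambda+\mu}-\cR_\lambda$ has order $k-\eta$ for $\mu\in S^k$ with $k\le-2l$.

Start from $a=a_0$ and $\lambda=-1/(2v_*\ell^2)$, which leave a residual in $\cS^{-2l-\eta}$. Given a residual $-F\in\cS^{k-2l}$ with $k\le-\eta$, solve
\[
\ell^{-2}(D_\xi^2+\xi^2-1)\tilde a+2v_*\mu\,a_0=F
\]
as in \eqref{osc}, with $\tilde a\in\cS^k$ and $\mu\in S^{k-2l}$. Adding $\tilde a$ to $a$ and $\mu$ to $\lambda$ lowers the order of the residual by $\eta$. We stop when it lies in $\cS^{-4}$, and cut off at $|\xi|\le x^{\eta/2}$. Then $u$ is supported in the strip. With $\|\cdot\|_\theta$ the norm in $L^2(dr)$,
\[
\|(H-E)u\|_\theta\le Cx^{-4}\|u\|_\theta,\qquad \|(P-v_*)u\|_\theta=o(\|u\|_\theta).
\]
The current $\mathcal J=\operatorname{Re}\int r^{-1}\bar u\,Pu\,dr$ is comparable to $x^{-1}\|u\|_\theta^2$ and satisfies $|d\mathcal J/d\theta|\le Cx^{-3}\mathcal J$. Hence $\|u\|_\theta^2\asymp x$.

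\emph{Damping.} Cut $u$ off at a large value of $\theta$ and regard it as a function on the plane. Then $f=(H-E)u\in\varrho L^2$. Let $\mathcal T(\theta)=\int^\theta Y/(2v_*)\asymp x^{2-\gamma}$ and $u_\ve=e^{-\ve\mathcal T}u$. As in \eqref{damp},
\[
(H-E-i\ve)u_\ve-f=(e^{-\ve\mathcal T}-1)f+\ve e^{-\ve\mathcal T}\Big(\frac{iY}{rv_*}P-i+\frac{\mathcal T''-\ve(\mathcal T')^2}{r^2}\Big)u .
\]
The first term has norm $\mathcal O(\ve)$. The bracket applied to $u$ has norm $(o(1)+\mathcal O(\ve))\|u\|_\theta$ as $\theta\to\infty$. Since $\|u\|_\theta^2\,d\theta\asymp d\mathcal T$, the right side has norm $o(\ve^{1/2})$, and $\|u_\ve\|^2\asymp1/\ve$. Lemma~\ref{l:crit} completes the proof.
\end{proof}

\end{document}
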